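# A short proof of the central limit theorem for the L² test of equality of spectral density operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leucht, Paparoditis, Rademacher and Sapatinas proved that the integrated squared Hilbert–Schmidt distance between two smoothed functional periodograms is asymptotically normal when the two spectra agree. We give a short, self-contained proof whose only limit theorem is Lyapunov's theorem for independent real random variables. It needs weaker assumptions than the original and covers every bandwidth with $b\to0$ and $bT\to\infty$. The same argument proves validity of their bootstrap in their model.

## 1. The theorem

Let $H$ be a real separable Hilbert space; we work in its complexification. Write $y^*x=\langle x,y\rangle$, and let $xy^*$ be the operator $z\mapsto(y^*z)x$. For operators, $\langle\cdot,\cdot\rangle$ and $|\cdot|$ are the Hilbert–Schmidt inner product and norm, so $|xy^*|=|x||y|$. For a random scalar, vector or operator, $\|\xi\|_p=(E|\xi|^p)^{1/p}$.

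Consider two independent linear processes
$$X_s=\sum_{j\in\mathbb Z}A_j\varepsilon_{s-j},\qquad Y_s=\sum_{j\in\mathbb Z}B_je_{s-j}.$$
Here $A_j,B_j$ are bounded operators on $H$, and each of $(\varepsilon_s)$, $(e_s)$ is an i.i.d. centred Gaussian sequence in $H$. The spectral density operator of $X$ is
$$F_X(\lambda)=\frac1{2\pi}\sum_{h\in\mathbb Z}e^{-ih\lambda}E[X_hX_0^*]=\frac1{2\pi}A(\lambda)\,E[\varepsilon_0\varepsilon_0^*]\,A(\lambda)^*,\qquad A(\lambda)=\sum_jA_je^{-ij\lambda}.$$

Put $\lambda_t=2\pi t/T$ and $N=\lfloor (T-1)/2\rfloor$. Given a real kernel $W$ and a bandwidth $b=b_T>0$, define
$$J_{X,t}=\frac1{\sqrt{2\pi T}}\sum_{s=1}^TX_se^{-is\lambda_t},\qquad \hat F_X(\lambda)=\frac1{bT}\sum_{t=-N}^NW\Big(\frac{\lambda-\lambda_t}b\Big)J_{X,t}J_{X,t}^*,$$
and likewise for $Y$. The test statistic is
$$U_T=\int_{-\pi}^{\pi}|\hat F_X(\lambda)-\hat F_Y(\lambda)|^2\,d\lambda .$$
Finally, let $K(x)=\int W(y)W(y-x)\,dy$ and
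$$\mu(F)=\frac{K(0)}{\pi}\int_{-\pi}^{\pi}(\operatorname{tr}F(\lambda))^2d\lambda,\qquad \theta^2(F)=\frac4{\pi^2}\int_{-2\pi}^{2\pi}K(x)^2dx\int_{-\pi}^{\pi}|F(\lambda)|^4d\lambda .$$

**Theorem 1.** *Assume that*

- $\sum_j|j|^{1/2}(\|A_j\|_{\rm op}+\|B_j\|_{\rm op})<\infty$;
- $b\to0$ *and* $bT\to\infty$;
- $W$ *is bounded, Borel, even, and zero outside* $[-\pi,\pi]$.

*If $F_X=F_Y=:F$ almost everywhere, then*
$$\sqrt b\,T\,U_T-b^{-1/2}\mu(F)\ \xrightarrow{d}\ \mathcal N(0,\theta^2(F)).$$

### Previous results

The main theorem of Leucht, Paparoditis, Rademacher and Sapatinas [1, Theorem 1] has the same conclusion and constants (an earlier version of that paper is [2]). It makes the following stronger assumptions:

- $H=L^2[0,1]$, $A_0=B_0=I$, and the innovations have continuous covariance kernels;
- $\sum_j|j|(\|A_j\|_{\rm op}+\|B_j\|_{\rm op})<\infty$;
- $b\sim T^{-\nu}$ with $1/4<\nu<1/2$;
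- $W$ is also positive and Lipschitz, with integral $2\pi$.

Their proof uses a supplement that develops an approximation of the periodogram operator and proves two lemmas on the diagonal and off-diagonal parts of the statistic. It then truncates the Karhunen–Loève expansion and applies de Jong's theorem for generalized quadratic forms [3], which requires the exact limit of a fourth moment. A second passage to the limit removes the truncation. The bootstrap receives a separate proof, again through truncation and de Jong's theorem.

I know of no proof by a different route. Finite-dimensional predecessors are due to Eichler [4], under conditions on cumulants of all orders, and to Dette and Paparoditis [5]. The more recent papers [6, 7, 8] treat different questions: relevant differences, statistics linear in the periodogram, and minimax testing for scalar series.

### What is new

The proof below rests on two observations.

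1. **A rotation makes the difference of periodograms bilinear in two independent processes.** There is then no bias to estimate. The error made in passing to independent frequencies is controlled by second moments alone.
2. **With independent frequencies, the integrand of $U_T$ has dependence range $2\pi b$ in $\lambda$.** Cutting the integral into pieces gives independent real random variables. A crude moment bound then suffices for Lyapunov's theorem, and the dimension of $H$ plays no role.

No cumulants, periodogram covariance asymptotics, dimension truncation, or limit theorems for quadratic forms or martingales are needed. No result of [1] is used. The weaker hypotheses come at no extra cost. As in [1, Theorem 1], the innovations are Gaussian, and the proof uses this.

The individual devices are classical. The rotation is the usual Gaussian decoupling trick, and the moment bound is Khintchine's pairing argument. The approximation of the Fourier transform follows [9, Theorem 10.3.1]. Long and short blocks go back to Bernstein and to Hoeffding and Robbins [10]. Cutting up the domain of integration is familiar from work on $L^p$ errors of kernel estimators; see for example [11, 12].

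### Conventions

Constants $C$ do not depend on $T$, $t$ or $\lambda$. We take $T$ large, so that in particular $b\le1\le bT$. Set
$$w_t(\lambda)=(bT)^{-1/2}\,W\big((\lambda-\lambda_t)/b\big).$$
The function $w_t$ vanishes outside $[\lambda_t-\pi b,\lambda_t+\pi b]$, so at most $bT+1$ weights are nonzero at any $\lambda$. This and a change of variable give
$$\sum_tw_t(\lambda)^2\le C,\qquad \sum_t|w_t(\lambda)|\le C\sqrt{bT},\qquad \int_{\mathbb R}w_sw_t=\frac1TK\Big(\frac{\lambda_s-\lambda_t}b\Big).\tag{1}$$

Write $x\circ y=xy^*+yx^*$. This operator is self-adjoint, is real-bilinear in $(x,y)$, and satisfies
$$|x\circ y|\le2|x||y|,\qquad \tfrac12(x+y)(x+y)^*-\tfrac12(x-y)(x-y)^*=x\circ y.\tag{2}$$

We write $u\sim\mathcal{CN}(F)$ if $u$ is centred Gaussian, $E[uu^*]=F$, and $iu$ has the same law as $u$. Then $|u|^2$ is a sum of standard exponential variables weighted by the eigenvalues of $F$. Minkowski's inequality therefore gives $\|u\|_8^2\le C\operatorname{tr}F$.

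## 2. Independent frequencies

For each $T$, let $u_1,v_1,\dots,u_N,v_N$ be independent, with $u_t,v_t\sim\mathcal{CN}(F_t)$. The operators $F_t$ may depend on $T$. Define
$$D_t=u_t\circ v_t,\qquad G(\lambda)=\sum_{t=1}^Nw_t(\lambda)D_t,\qquad Q=\frac2{\sqrt b}\int_{\mathbb R}|G(\lambda)|^2d\lambda,$$
$$m_T=\frac{4K(0)}T\sum_{t=1}^N(\operatorname{tr}F_t)^2,\qquad \sigma_T^2=\frac{32}{bT^2}\sum_{s,t=1}^NK\Big(\frac{\lambda_s-\lambda_t}b\Big)^2\langle F_s,F_t\rangle^2 .$$

**Proposition 2.** *Let $b$ and $W$ be as in Theorem 1, and suppose $\operatorname{tr}F_t\le C$. Then $\|G(\lambda)\|_8\le C$. If also $\sigma_T^2\to\sigma^2$, then $Q-b^{-1/2}m_T\xrightarrow{d}\mathcal N(0,\sigma^2)$.*

**Proof.** The $D_t$ are independent, $-D_t$ has the law of $D_t$, and $\|D_t\|_8\le2\|u_t\|_8\|v_t\|_8\le C$. In particular, a product of inner products $\langle D_s,D_t\rangle$ has mean zero whenever some index occurs an odd number of times.

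*(a) The moment bound.* Expand $|G(\lambda)|^8$ into products of four inner products. A term has nonzero mean only if its eight indices can be matched in equal pairs. There are 105 matchings, so Hölder's inequality and (1) give
$$E|G(\lambda)|^8\le105\Big(\sum_tw_t(\lambda)^2\|D_t\|_8^2\Big)^4\le C .$$

*(b) Mean and variance.* We claim that
$$E|D_t|^2=2(\operatorname{tr}F_t)^2,\qquad E\langle D_s,D_t\rangle^2=4\langle F_s,F_t\rangle^2\quad(s\ne t).\tag{3}$$
For the first identity, $|D_t|^2=2|u_t|^2|v_t|^2+2\operatorname{Re}[(v_t^*u_t)^2]$. The last term has mean zero because it changes sign under $u_t\mapsto iu_t$.

For the second, $\langle D_s,D_t\rangle=2\operatorname{Re}(z_1+z_2)$, where
$$z_1=(v_s^*u_t)(v_t^*u_s),\qquad z_2=(v_s^*v_t)(u_t^*u_s).$$
The substitution $u_s\mapsto iu_s$ shows that $E(z_1+z_2)^2=0$, and $u_t\mapsto iu_t$ shows that $Ez_1\bar z_2=0$. Hence $E\langle D_s,D_t\rangle^2=2E|z_1|^2+2E|z_2|^2$. Each $z_k$ is a product of two independent factors of mean square $\operatorname{tr}(F_sF_t)=\langle F_s,F_t\rangle$. This proves (3).

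By (1),
$$Q=\sum_ta_{tt}|D_t|^2+2\sum_{s<t}a_{st}\langle D_s,D_t\rangle,\qquad a_{st}=\frac2{\sqrt b\,T}K\Big(\frac{\lambda_s-\lambda_t}b\Big).$$
All summands are pairwise uncorrelated, by independence and the parity remark. Also $\sum_ta_{tt}^2\le C/(bT)$. Thus (3) gives
$$EQ=b^{-1/2}m_T,\qquad \operatorname{Var}Q=\sigma_T^2+O\big((bT)^{-1}\big)\to\sigma^2 .$$

*(c) Normality.* For an interval $I$ put
$$Z(I)=2b^{-1/2}\int_I\big(|G|^2-E|G|^2\big)\,d\lambda.$$
By (a) and Minkowski's inequality, $\|Z(I)\|_4\le Cb^{-1/2}\operatorname{length}(I)$.

The function $G$ vanishes outside $[-\pi,2\pi]$. Cut this interval into $n=\lceil b^{-3/4}\rceil$ equal parts. Split the $k$th part into a long piece $L_k$ followed by a short piece $S_k$ of length $3\pi b$.

Each $w_t$ is supported in an interval of length $2\pi b$, which for large $T$ meets at most one long piece and at most one short piece. So the $Z(L_k)$ are independent, and so are the $Z(S_k)$. Consequently
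$$\operatorname{Var}\sum_kZ(S_k)\le Cnb=O(b^{1/4}),\qquad \sum_kE\,Z(L_k)^4\le Cb^{-2}n^{-3}=O(b^{1/4}).$$

By the first bound, $\sum_kZ(L_k)$ differs from $Q-EQ$ by $o(1)$ in $L^2$, so its variance tends to $\sigma^2$. The second bound is Lyapunov's condition, and Lyapunov's theorem finishes the proof. (If $\sigma=0$, Chebyshev's inequality suffices.) ∎

## 3. Proof of Theorem 1

**Step 1: the Fourier transform.** For $0\le t\le N$, substituting the series for $X_s$ gives $J_{X,t}=u_t+r_t$, where
$$u_t=\frac{A(\lambda_t)}{\sqrt{2\pi T}}\sum_{s=1}^T\varepsilon_se^{-is\lambda_t},\qquad r_t=\sum_j\frac{A_je^{-ij\lambda_t}}{\sqrt{2\pi T}}\Big(\sum_{s=1-j}^{T-j}-\sum_{s=1}^{T}\Big)\varepsilon_se^{-is\lambda_t}.$$
After cancellation, the inner difference has at most $2|j|$ terms, and they are orthogonal. Hence
$$\|r_t\|_2\le CT^{-1/2}\sum_j|j|^{1/2}\|A_j\|_{\rm op}\le CT^{-1/2},\qquad \|u_t\|_2\le C.\tag{4}$$

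For $1\le s,t\le N$, orthogonality of the exponentials gives $E[u_su_t^*]=\delta_{st}F_X(\lambda_t)$. It also gives $E[u_s(\bar u_t)^*]=0$, because $0<s+t<T$. Being jointly Gaussian, $u_1,\dots,u_N$ are therefore independent, with $u_t\sim\mathcal{CN}(F_X(\lambda_t))$.

**Step 2: the rotation.** Under the null hypothesis, $X$ and $Y$ are independent centred Gaussian processes with the same autocovariances. Comparing covariances shows that $(X,Y)$ has the law of
$$\Big(\frac{X'+X''}{\sqrt2},\ \frac{X'-X''}{\sqrt2}\Big),$$
where $X',X''$ are copies of $X$ built from independent innovation sequences. We may assume that $(X,Y)$ equals this pair.

Step 1 splits the Fourier transforms of $X'$ and $X''$ as $J_t'=u_t+r_t'$ and $J_t''=v_t+r_t''$. The family $(u_t,r_t')_t$ is independent of the family $(v_t,r_t'')_t$. Define $G$ and $Q$ from these $u_t,v_t$ as in Section 2, with $F_t=F(\lambda_t)$.

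Put $\Delta=\sqrt{bT}\,(\hat F_X-\hat F_Y)$. Negative frequencies give complex conjugates and $W$ is even, so (2) yields
$$\Delta(\lambda)=\hat G(\lambda)+\overline{\hat G(-\lambda)}+w_0(\lambda)\,J_0'\circ J_0'',\qquad \hat G(\lambda):=\sum_{t=1}^Nw_t(\lambda)\,J_t'\circ J_t''.\tag{5}$$
In particular $\Delta=\hat G$ on $(\pi b,\pi]$. Also $|\Delta|$ is even, so
$$\sqrt b\,T\,U_T=\frac2{\sqrt b}\int_0^\pi|\Delta(\lambda)|^2d\lambda .$$

**Step 3: the error.** By bilinearity,
$$\hat G-G=\sum_tw_t\,u_t\circ r_t''+\sum_tw_t\,r_t'\circ v_t+\sum_tw_t\,r_t'\circ r_t''.$$
Given $(r_t'')_t$, the terms of the first sum are independent and centred. By (1), (2) and (4), its mean square is therefore at most
$$4\sum_tw_t^2\|u_t\|_2^2\|r_t''\|_2^2\le C/T.$$
The same holds for the second sum. By the triangle inequality and independence, the third sum has $L^2$ norm at most
$$2\sum_t|w_t|\,\|r_t'\|_2\|r_t''\|_2\le C\sqrt{b/T}.$$
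Thus $\|\hat G(\lambda)-G(\lambda)\|_2\le CT^{-1/2}$ for all $\lambda$.

Since $\|G(\lambda)\|_2\le C$, (5) now gives $\|\Delta(\lambda)\|_2\le C$ for all $\lambda$. On $(\pi b,\pi]$, the Cauchy–Schwarz inequality gives $E\big||\Delta|^2-|G|^2\big|\le CT^{-1/2}$. The rest of $[0,\pi]$ and the rest of the support of $G$ have measure $O(b)$. Therefore
$$E\big|\sqrt b\,T\,U_T-Q\big|\le Cb^{-1/2}\big(T^{-1/2}+b\big)\to0.\tag{6}$$

**Step 4: two Riemann sums.** Since $|e^{ix}-1|\le\sqrt{2|x|}$, the function $A(\lambda)$ is $\frac12$-Hölder in operator norm. So $F$ is $\frac12$-Hölder in trace norm. Moreover $\operatorname{tr}F$ and $|F|$ are even, because $F(-\lambda)=\overline{F(\lambda)}$. Hence
$$m_T=\frac{2K(0)}{\pi}\int_0^\pi(\operatorname{tr}F)^2+O(T^{-1/2})=\mu(F)+o(\sqrt b).$$

Grouping the terms of $\sigma_T^2$ by $k=s-t$ gives
$$\sigma_T^2=\frac{32}{bT}\sum_{|k|\le bT}K\Big(\frac{2\pi k}{bT}\Big)^2\ \Big[\frac1T\sum_{t:\,1\le t,\,t+k\le N}\langle F(\lambda_{t+k}),F(\lambda_t)\rangle^2\Big].$$
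As $b\to0$ and $F$ is uniformly continuous, the bracket tends to $\frac1{2\pi}\int_0^\pi|F|^4$, uniformly in $|k|\le bT$. The function $K$ is continuous, being a convolution of two $L^2$ functions, and it vanishes outside $[-2\pi,2\pi]$. As $bT\to\infty$, we conclude that
$$\sigma_T^2\to32\cdot\frac1{2\pi}\int K^2\cdot\frac1{2\pi}\int_0^\pi|F|^4=\theta^2(F).$$
Proposition 2 and (6) now give Theorem 1. ∎

**Remark.** Estimate (6) also repairs a step in the arXiv version of [1]. There the error made in replacing the periodograms is stated to be $O_P(b^{1/4})$, provided the uncentred statistic $\sqrt b\,T\,U_{T,0}$ is $O_P(1)$. That statistic is in fact of order $b^{-1/2}$, so the remainder bound quoted there, combined with Cauchy–Schwarz, yields only $O_P(1)$. The orthogonality used in Step 3 gains a further factor $(bT)^{-1/2}$.

## 4. The bootstrap

This section is not needed for Theorem 1. It shows that the second theorem of [1] also follows from Proposition 2.

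Let $F=(F_X+F_Y)/2$ and $\hat F=(\hat F_X+\hat F_Y)/2$. Given the data, draw independent vectors $J^\sharp_{X,t},J^\sharp_{Y,t}\sim\mathcal{CN}(\hat F(\lambda_t))$ for $1\le t\le N$. Use zero at $t=0$ and complex conjugates at negative $t$. Form $\hat F_X^\sharp$ and $\hat F_Y^\sharp$ from these vectors as before. The bootstrap statistic of [1] is
$$U_T^\sharp=\frac{2\pi}T\sum_{l=-N}^N|\hat F_X^\sharp(\lambda_l)-\hat F_Y^\sharp(\lambda_l)|^2 .$$

**Theorem 3.** *In addition to the three assumptions listed in Theorem 1, suppose that $\sum_j|j|(\|A_j\|_{\rm op}+\|B_j\|_{\rm op})<\infty$, that $b^2T\to\infty$, and that $W\ge0$ has bounded variation and integral $2\pi$. Then, whether or not $F_X=F_Y$, the conditional law of*
$$\sqrt b\,T\,U_T^\sharp-b^{-1/2}\mu(F)$$
*given the data converges weakly, in probability, to $\mathcal N(0,\theta^2(F))$.*

These hypotheses follow from the standing model of [1] (its Assumption 1) and its conditions on $b$ and $W$. The additional Assumption 2 of [1, Theorem 2], a rate for the double integral of the kernel of $\hat F-F$, is not needed.

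That assumption could not replace the model. Take $X_s=\zeta g_s\phi$, with $g_s$ i.i.d. standard normal, $\zeta$ an independent fair $\{0,1\}$ variable, $\phi\ne0$ and $\int_0^1\phi=0$. Let $Y$ be an independent copy. The double integral vanishes identically and $\mu(F)>0$, yet with probability $1/4$ all the data are zero and $U_T^\sharp=0$.

**Proof.** Put $\rho(M)=|M|+|\operatorname{tr}M|$. We first show that, for a suitable constant $C$,
$$P\Big(\max_t\operatorname{tr}\hat F(\lambda_t)\le C\Big)\to1,\qquad \delta_T:=\frac1T\sum_{t=1}^N\rho\big(\hat F(\lambda_t)-F(\lambda_t)\big)=o_P(\sqrt b).\tag{7}$$
It suffices to prove the corresponding statements for $\hat F_X$ and $F_X$. We use $J_{X,t}=u_t+r_t$ from Step 1, which did not require the null hypothesis.

*The trace bound.* Split $\{1,\dots,N\}$ into $O(1/b)$ runs $R$ of $\lceil bT\rceil$ consecutive indices, the last possibly shorter. Then
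$$\sup_\lambda\operatorname{tr}\hat F_X(\lambda)\le\frac C{bT}\Big(|J_{X,0}|^2+\sum_{t=1}^N|r_t|^2+\max_R\sum_{t\in R}|u_t|^2\Big).$$
The first two terms in parentheses have bounded expectation, by (4). Each sum over a run has mean and variance $O(bT)$. By Chebyshev's inequality and a union bound, the probability that some run sum exceeds its mean by $bT$ is $O(1/(b^2T))\to0$.

*The bound on $\delta_T$.* For $\pi b<\lambda<\pi-\pi b$ we have $\hat F_X(\lambda)=\sum_{t=1}^Nc_tJ_{X,t}J_{X,t}^*$, with $c_t=w_t(\lambda)/\sqrt{bT}$. We make four successive replacements and measure each error by $E\rho$:

- $J_{X,t}J_{X,t}^*$ by $u_tu_t^*$, with error $O(T^{-1/2})$ by (4);
- $u_tu_t^*$ by its mean $F_X(\lambda_t)$, with error $O((bT)^{-1/2})$ by independence;
- $F_X(\lambda_t)$ by $F_X(\lambda)$, with error $O(b)$ because $F_X$ is now Lipschitz in trace norm;
- $\sum_tc_t$ by $1$, with error $O((bT)^{-1})$ because $W$ has bounded variation and integral $2\pi$.

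At the $O(bT)$ Fourier frequencies outside this range the expected error is $O(1)$. So $E\delta_T\le C(b+(bT)^{-1/2})=o(\sqrt b)$, and (7) is proved.

*Conclusion.* Every subsequence has a further subsequence along which, almost surely, the trace bound eventually holds and $\delta_T=o(\sqrt b)$. It suffices to prove convergence along such a subsequence. Fix the data accordingly; all expectations below are conditional on them.

The vectors $(J^\sharp_{X,t}\pm J^\sharp_{Y,t})/\sqrt2$ are independent and $\mathcal{CN}(\hat F(\lambda_t))$. Use them to define $G$ and $Q$ as in Section 2, with $F_t=\hat F(\lambda_t)$. By (2),
$$\sqrt{bT}\,\big(\hat F_X^\sharp(\lambda)-\hat F_Y^\sharp(\lambda)\big)=G(\lambda)+\overline{G(-\lambda)}.$$

For $|\lambda-\lambda'|\le2\pi/T$, orthogonality and the bounded variation of $W$ give
$$\|G(\lambda)-G(\lambda')\|_2^2\le C\sum_t\big(w_t(\lambda)-w_t(\lambda')\big)^2\le\frac C{bT}.$$
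Use this to compare $\frac{2\pi}T|G(\lambda_l)|^2$ with $\int_{\lambda_{l-1}}^{\lambda_l}|G|^2$ for $\pi b<\lambda_l<\pi$, and discard the edges as in Step 3. The result is
$$E\big|\sqrt b\,T\,U_T^\sharp-Q\big|\le Cb^{-1/2}\big((bT)^{-1/2}+b\big)\to0 .$$

Finally, the traces are bounded, so replacing $F_t=\hat F(\lambda_t)$ by $F(\lambda_t)$ changes each of $m_T$ and $\sigma_T^2$ by at most $C\delta_T=o(\sqrt b)$. Step 4, applied to the pooled $F$, gives $m_T=\mu(F)+o(\sqrt b)$ and $\sigma_T^2\to\theta^2(F)$. Proposition 2 completes the proof. ∎
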